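\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{them}{Theorem}[section]
\newtheorem{pro}[them]{Proposition}
\newtheorem{cor}[them]{Corollary}
\newtheorem{lem}[them]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[them]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[them]{Remark}
\newtheorem{ex}[them]{Example}

\DeclareMathOperator{\spt}{spt}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\p}{\mathcal{P}}
\newcommand{\m}{\mathcal{M}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\leqp}{\preceq_+}
\newcommand{\leqc}{\preceq_{C}}
\newcommand{\leqcp}{\preceq_{C,+}}
\newcommand{\curt}{\mathrm{Curt}}

\title[A short proof of the stability of shadows]{A short proof of the Lipschitz stability of the shadow projection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

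\begin{abstract}
The shadow $S^\nu(\mu)$ is the most concentrated part of a measure $\nu$ that can be reached from $\mu$ by a martingale. Juillet proved that it is a Lipschitz function of $(\mu,\nu)$ for the Kantorovich distance. We give a one-page proof of this theorem, in full generality and with the same constants, which are optimal. It uses the minimality of the shadow and Strassen's theorem, and involves no approximation. The continuity of the left-curtain coupling and its Lipschitz estimate follow.
\end{abstract}
\maketitle

\section*{Introduction}

Two real probability measures in convex order usually admit many martingale couplings. Beiglb\"ock and Juillet \cite{BJ} singled out one of them, the left-curtain coupling, by requiring that each restriction $\mu|_{]-\infty,x]}$ of the first marginal be sent to its \emph{shadow} in the second marginal $\nu$ (see Definition \ref{shadow}). The stability of this coupling is therefore a question about shadows. It was answered by Juillet \cite{Ju}, whose main theorem is the estimate
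\[
W(S^\nu(\mu),S^{\nu'}(\mu'))\leq W(\mu,\mu')+2W(\nu,\nu')
\]
for the Kantorovich distance $W$. Bayraktar, Deng and Norgilas \cite{BDN} later extended this stability to supermartingale shadows.

The proof in \cite{Ju} varies $\mu$ and $\nu$ separately. It rests on the monotonicity of the shadow for the stochastic order, obtained for atomic measures by an induction that uses the associativity of shadows. It then requires maxima and minima in the stochastic order and two limit procedures: one to reach general measures, and one in which auxiliary mass, added so that the intermediate shadows exist, is sent to infinity.

In this paper we avoid all these steps by comparing the \emph{remainders} $\rho=\nu-S^\nu(\mu)$ and $\rho'=\nu'-S^{\nu'}(\mu')$. Consider a maximal interval on which the distribution function of $\rho$ exceeds that of $\rho'$. It can only begin on the support of $\rho$, and it can only end on the support of $\rho'$. On the support of a remainder, the potential of the shadow equals that of the initial measure. Hence, when we integrate over the interval, the two boundary terms of the wrong sign vanish, and this gives the theorem.

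Let us say what is known about the two ingredients. The equality of the potentials (Lemma \ref{contact}) is not new. It follows from the formula of Beiglb\"ock, Hobson and Norgilas \cite{BHN}, which identifies the potential of $\rho$ with the convex hull of the difference of the potentials of $\nu$ and $\mu$. As pointed out in \cite{BH}, the shadow itself goes back to the potential-theoretic work of Rost \cite{Ro}. We prove the lemma directly, by an exchange of mass in the spirit of \cite{BJ,Ju}. Read through the formula of \cite{BHN}, our comparison of remainders (Proposition \ref{compare}) is a form of the contraction property of isotonic regression; see \cite{YB} for finite sequences. The closest work is that of Jourdain, Margheriti and Pammer \cite{JMP}. They prove this contraction on $[0,1]$, by way of step functions, and apply it to quantile functions. With the same final triangle inequality as ours, they obtain the constants $1$ and $2$ for other operators, the Wasserstein projections in the convex order. Our contribution is to see that Juillet's theorem is a contraction of this kind, and to prove it on the whole line by the endpoint argument above. No result of \cite{Ju,BDN,BHN,JMP} is used.

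The paper has three parts. Section \ref{reminders} contains the definitions. Section \ref{main} contains the whole proof of the theorem, followed by an example on the optimality of the constants. In Section \ref{curtain} we deduce the qualitative and the quantitative continuity of the left-curtain coupling, both first stated in \cite{Ju}.

\section{Reminders about the convex order and shadows}\label{reminders}

Let $\m$ be the set of finite positive measures on $\R$ with a finite first moment, and $\p$ the set of those of mass $1$. We write $F_\mu(x)=\mu(]-\infty,x])$. Integrals with no specified measure are Lebesgue integrals, and a prime never denotes a derivative. If $\mu,\mu'\in\m$ have the same mass, $F_\mu-F_{\mu'}$ is integrable, and an integration by parts gives the classical expression of the Kantorovich distance:
\begin{equation}\label{kanto}
W(\mu,\mu'):=\sup_{f\ 1\text{-Lipschitz}}\left|\int f\,\dd\mu-\int f\,\dd\mu'\right|=\int|F_\mu-F_{\mu'}|.
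\end{equation}

\subsection{Orders and dilations}
For $\mu,\nu\in\m$, consider the inequality $\int\varphi\,\dd\mu\leq\int\varphi\,\dd\nu$, where $\varphi$ has at most linear growth. We write $\mu\leqp\nu$, $\mu\leqc\nu$ or $\mu\leqcp\nu$ when it holds for all such $\varphi$ that are respectively non-negative, convex, or both.

A \emph{dilation} is a Markov kernel $(\pi_x)_{x\in\R}$ such that each $\pi_x\in\p$ has barycentre $x$. Strassen's theorem \cite[Theorem 8]{St} states that $\mu,\eta\in\m$ satisfy $\mu\leqc\eta$ if and only if $\eta=\int\pi_x\,\dd\mu(x)$ for some dilation.

\subsection{Shadow, remainder and gap}
The existence of the following measure is \cite[Lemma 4.6]{BJ}.

\begin{defi}\label{shadow}
Let $\mu\leqcp\nu$. The \emph{shadow} $S^\nu(\mu)$ is the least element, for $\leqc$, of the set $\{\theta\in\m:\ \mu\leqc\theta\leqp\nu\}$.
\end{defi}

With $\eta=S^\nu(\mu)$ we associate the \emph{remainder} $\rho=\nu-\eta\in\m$ and the \emph{gap} between the potentials of $\eta$ and $\mu$,
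\begin{equation}\label{gap}
w(z)=\int_{-\infty}^z(F_\eta-F_\mu)=\int(z-y)_+\,\dd\eta(y)-\int(z-x)_+\,\dd\mu(x).
\end{equation}
The second equality is Fubini's theorem. Since $\mu\leqc\eta$, the two measures have the same mass and the same first moment, and
\begin{equation}\label{sign}
w\geq0,\qquad w(-\infty)=w(+\infty)=0.
\end{equation}

\section{Lipschitz continuity of the shadow}\label{main}

\begin{them}[Juillet]\label{lips}
Let $\mu,\mu',\nu,\nu'\in\m$ satisfy $\mu\leqcp\nu$ and $\mu'\leqcp\nu'$, with $\mu(\R)=\mu'(\R)$ and $\nu(\R)=\nu'(\R)$. Then
\[
W(S^\nu(\mu),S^{\nu'}(\mu'))\leq W(\mu,\mu')+2W(\nu,\nu').
\]
\end{them}

The proof comes after one lemma and one proposition. We denote by $\eta,\rho,w$ the shadow, the remainder and the gap of $(\mu,\nu)$, and by $\eta',\rho',w'$ those of $(\mu',\nu')$.

\subsection{The support of the remainder}
A martingale from $\mu$ to its shadow does not spread mass to both sides of a place where $\nu$ still has room.

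\begin{lem}\label{contact}
The gap $w$ vanishes on $\spt\rho$.
\end{lem}

\begin{proof}
Suppose that $z\in\spt\rho$ and $w(z)>0$, and write $\eta=\int\pi_x\,\dd\mu(x)$ for a dilation. If $\pi_x$ is concentrated on $]-\infty,z]$ or on $[z,+\infty[$, then $\int(z-y)_+\,\dd\pi_x(y)=(z-x)_+$. By \eqref{gap} this cannot happen for $\mu$-almost every $x$. Hence there are $r>0$ and a Borel set $A$ with $\mu(A)>0$ such that, for $x\in A$, the measure $\pi_x$ has mass at least $r$ on each of the two half-lines outside $J=[z-r,z+r]$.

As $\rho(J)>0$, we can set $\gamma=\rho|_J/\rho(J)$. For $x\in A$, condition $\pi_x$ on each of the two half-lines. The barycentre of $\gamma$ lies between those of the two conditional laws, so exactly one convex combination $\sigma_x$ of them has the same barycentre as $\gamma$. It is measurable in $x$ and satisfies $r\sigma_x\leqp\pi_x$.

Let $\eps=\min(r,\rho(J)/\mu(A))$. Replacing $\pi_x$ by $\pi_x+\eps(\gamma-\sigma_x)$ for $x\in A$, we obtain another dilation. It sends $\mu$ to
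\[
\theta=\eta+\eps\int_A(\gamma-\sigma_x)\,\dd\mu(x)\ \leqp\ \eta+\rho=\nu,
\]
so that $\eta\leqc\theta$ by Definition \ref{shadow}. But the convex function $\varphi(y)=|y-z|$ satisfies $\int\varphi\,\dd\gamma\leq r<\int\varphi\,\dd\sigma_x$ for all $x\in A$. Thus $\int\varphi\,\dd\theta<\int\varphi\,\dd\eta$, a contradiction.
\end{proof}

\subsection{Comparison of the remainders and conclusion}
Theorem \ref{lips} only requires $c=0$ in the next statement. The other values will serve for the weak topology in Section \ref{curtain}.

\begin{pro}\label{compare}
Under the assumptions of Theorem \ref{lips}, let $H=(F_\nu-F_{\nu'})-(F_\mu-F_{\mu'})$. For every $c\geq0$,
\[
\int(F_\rho-F_{\rho'}-c)_+\leq\int(H-c)_+.
\]
\end{pro}

\begin{proof}
The function $D(x)=\rho(]-\infty,x[)-\rho'(]-\infty,x])$ equals $F_\rho-F_{\rho'}$ outside a countable set. It is lower semicontinuous, so $U=\{D>c\}$ is open. Let $]a,b[$ be a connected component of $U$.

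If $a$ is finite, then $a\in\spt\rho$: otherwise $D$ would be non-increasing near $a$, and $a$ would belong to $U$. If $b$ is finite, then $b\in\spt\rho'$: otherwise $D$ would be non-decreasing near $b$, and $b$ would belong to $U$. By Lemma \ref{contact}, or by \eqref{sign} at an infinite endpoint, we get
\[
w(a)=0\quad\text{and}\quad w'(b)=0.
\]
Since $H-D=(F_\eta-F_\mu)-(F_{\eta'}-F_{\mu'})$ almost everywhere,
\[
\int_a^b(H-D)=\big(w(b)-w(a)\big)-\big(w'(b)-w'(a)\big)=w(b)+w'(a)\geq0.
\]
The functions $H$ and $D$ are integrable by the assumption on the masses. In particular $U$ has finite measure if $c>0$. Summing over the components of $U$ gives
\[
\int(D-c)_+=\int_U(D-c)\leq\int_U(H-c)\leq\int(H-c)_+.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{lips}]
Apply Proposition \ref{compare}, apply it again with the two pairs exchanged, and add. This yields
\begin{equation}\label{both}
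\int(|F_\rho-F_{\rho'}|-c)_+\leq\int(|H|-c)_+\qquad(c\geq0).
\end{equation}
For $c=0$, formula \eqref{kanto} gives $W(\rho,\rho')\leq W(\mu,\mu')+W(\nu,\nu')$. As $\eta=\nu-\rho$ and $\eta'=\nu'-\rho'$,
\[
W(\eta,\eta')\leq W(\nu,\nu')+W(\rho,\rho')\leq W(\mu,\mu')+2W(\nu,\nu').\qedhere
\]
\end{proof}

\begin{rem}
If $\nu=\nu'$ and $F_\mu\geq F_{\mu'}$, then $H\leq0$, and Proposition \ref{compare} gives $F_\eta\geq F_{\eta'}$. This is the monotonicity for the stochastic order from which the proof in \cite{Ju} starts.
\end{rem}

\begin{ex}[The constants are optimal]
For $s,t\geq0$ with $s+t<1$, let $\mu_s=2\delta_{-s/2}$ and $\nu_t=\delta_{-1}+\delta_t+\delta_1$. The competitors in Definition \ref{shadow} are the measures $\theta\leqp\nu_t$ of mass $2$ and first moment $-s$. The shadow minimises $\int|y|\,\dd\theta=2-(1-t)\theta(\{t\})$ among them, so
\[
S^{\nu_t}(\mu_s)=\tfrac{1+s+t}{2}\,\delta_{-1}+\delta_t+\tfrac{1-s-t}{2}\,\delta_1.
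\]
By \eqref{kanto} we have $W(\mu_0,\mu_s)=s$, $W(\nu_0,\nu_t)=t$ and
\[
W(S^{\nu_0}(\mu_0),S^{\nu_t}(\mu_s))=s+2t-t(s+t).
\]
Taking $t=0$, and then $s=0$ with $t\to0$, we see that neither constant in Theorem \ref{lips} can be lowered.
\end{ex}

\section{Continuity of the curtain coupling}\label{curtain}

\subsection{Definitions}
Let $\mu,\nu\in\p$ with $\mu\leqc\nu$. The \emph{left-curtain coupling} $\pi=\curt(\mu,\nu)$ is the coupling of $\mu$ and $\nu$ whose restriction to $]-\infty,x]\times\R$ has second marginal $S^\nu(\mu|_{]-\infty,x]})$ for every $x$ \cite[Theorem 4.18]{BJ}. We need one fact that underlies this definition: if $\alpha\leqp\beta\leqcp\nu$, then $S^\nu(\alpha)\leqp S^\nu(\beta)$ \cite[Theorem 4.8]{BJ}.

Let $G_\mu$ be the left-continuous quantile function of $\mu$. For $s\in[0,1]$, let $\mu^s$ be the image under $G_\mu$ of the Lebesgue measure on $]0,s[$, so that $F_{\mu^s}=\min(F_\mu,s)$. The measures $\nu^s=S^\nu(\mu^s)$ have mass $s$ and increase with $s$ for $\leqp$. In particular $F_{\nu^s}(y)$ is $1$-Lipschitz in $s$. By definition, the joint distribution function of $\pi$ is
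\begin{equation}\label{joint}
F_\pi(x,y)=F_{\nu^s}(y)\quad\text{with }s=F_\mu(x).
\end{equation}

\subsection{Qualitative continuity}

\begin{cor}
The map $\curt$ is continuous on $\{(\mu,\nu)\in\p^2:\ \mu\leqc\nu\}$ for the weak topologies on $\R$ and $\R^2$. It is also continuous for the Kantorovich distances on $\R$ and $\R^2$.
\end{cor}

\begin{proof}
Let $\mu_n\leqc\nu_n$ converge weakly to $\mu\leqc\nu$, and let $\pi_n$ and $\pi$ be the corresponding left-curtain couplings.

1. Fix $s\in[0,1]$ and $c>0$, and apply \eqref{both} to $(\mu_n^s,\nu_n)$ and $(\mu^s,\nu)$. The corresponding functions $H_n$ are uniformly bounded and tend to $0$ almost everywhere. By tightness, $|H_n|\leq c$ outside a compact set independent of $n$. Hence the right-hand side of \eqref{both} tends to $0$. As $c$ is arbitrary, $F_{\nu_n-\nu_n^s}$ tends to $F_{\nu-\nu^s}$ in Lebesgue measure. These functions are monotone, so they converge at every continuity point of the limit. It follows that $F_{\nu_n^s}(y)\to F_{\nu^s}(y)$ whenever $\nu(\{y\})=0$.

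2. Let $\mu(\{x\})=\nu(\{y\})=0$ and $s=F_\mu(x)$. By \eqref{joint},
\[
|F_{\pi_n}(x,y)-F_\pi(x,y)|\leq|F_{\mu_n}(x)-s|+|F_{\nu_n^s}(y)-F_{\nu^s}(y)|\longrightarrow0.
\]
Thus $\pi_n\to\pi$ weakly. If the marginals converge for $W$, the integrals of $|x|+|y|$ converge as well, and this gives the convergence in the Kantorovich distance \cite[Theorem 7.12]{Vi}.
\end{proof}

\subsection{Quantitative estimate}
We recall the semimetric $Z$ of \cite{Ju}. Given a coupling $\pi$ of two elements of $\p$, call a family $(\pi^s)_{s\in[0,1]}$ \emph{admissible} if it increases for $\leqp$ and if each $\pi^s$ has mass $s$ and satisfies
\[
\pi|_{]-\infty,x[\times\R}\leqp\pi^s\leqp\pi|_{]-\infty,x]\times\R}\quad\text{for some }x\in[-\infty,+\infty].
\]
With subscripts denoting the two marginals,
\[
Z(\pi,\pi')=\inf\ \sup_{s\in[0,1]}\ \max_{i=1,2}\ W(\pi^s_i,\pi'^s_i),
\]
where the infimum runs over the admissible families of $\pi$ and $\pi'$.

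\begin{cor}
If $\mu\leqc\nu$ and $\mu'\leqc\nu'$ are elements of $\p$, then
\[
Z(\curt(\mu,\nu),\curt(\mu',\nu'))\leq W(\mu,\mu')+2W(\nu,\nu').
\]
\end{cor}

\begin{proof}
Since $\nu^s$ increases and has mass $s$, the function $(s,y)\mapsto F_{\nu^s}(y)$ is the joint distribution function of a pair $(T,Y)$ with $T$ uniform on $]0,1[$. Let $X=G_\mu(T)$. As $X\leq x$ is equivalent to $T\leq F_\mu(x)$, the law of $(X,Y)$ is $\curt(\mu,\nu)$ by \eqref{joint}. The measures
\[
\pi^s=\P\big((X,Y)\in\cdot\,,\ T\leq s\big)
\]
have marginals $\mu^s$ and $\nu^s$. They form an admissible family: take $x=G_\mu(s)$ for $0<s<1$, $x=-\infty$ for $s=0$ and $x=+\infty$ for $s=1$. Make the same construction for $(\mu',\nu')$. From $F_{\mu^s}=\min(F_\mu,s)$ and \eqref{kanto} we get $W(\mu^s,\mu'^s)\leq W(\mu,\mu')$. Theorem \ref{lips} then gives $W(\nu^s,\nu'^s)\leq W(\mu,\mu')+2W(\nu,\nu')$ for every $s$.
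\end{proof}

\begin{thebibliography}{99}

\bibitem{BDN} E.~Bayraktar, S.~Deng and D.~Norgilas, \emph{Supermartingale shadow couplings: the decreasing case}, arXiv:2207.11732.

\bibitem{BHN} M.~Beiglb\"ock, D.~Hobson and D.~Norgilas, \emph{The potential of the shadow measure}, Electron. Commun. Probab. \textbf{27} (2022); arXiv:2008.09936.

\bibitem{BJ} M.~Beiglb\"ock and N.~Juillet, \emph{On a problem of optimal transport under marginal martingale constraints}, Ann. Probab. \textbf{44} (2016), 42--106.

\bibitem{BH} M.~Br\"uckerhoff and M.~Huesmann, \emph{Shadows and barriers}, arXiv:2103.03620.

\bibitem{JMP} B.~Jourdain, W.~Margheriti and G.~Pammer, \emph{Lipschitz continuity of the Wasserstein projections in the convex order on the line}, Electron. Commun. Probab. \textbf{28} (2023), no.~18, 1--13.

\bibitem{Ju} N.~Juillet, \emph{Stability of the shadow projection and the left-curtain coupling}, Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{52} (2016), 1823--1843; arXiv:1407.8009.

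\bibitem{Ro} H.~Rost, \emph{The stopping distributions of a Markov process}, Invent. Math. \textbf{14} (1971), 1--16.

\bibitem{St} V.~Strassen, \emph{The existence of probability measures with given marginals}, Ann. Math. Statist. \textbf{36} (1965), 423--439.

\bibitem{Vi} C.~Villani, \emph{Topics in optimal transportation}, Graduate Studies in Mathematics \textbf{58}, American Mathematical Society, 2003.

\bibitem{YB} F.~Yang and R.~F. Barber, \emph{Contraction and uniform convergence of isotonic regression}, Electron. J. Stat. \textbf{13} (2019), 646--677.

\end{thebibliography}

\end{document}
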